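\documentclass[11pt,oneside]{amsart}
\usepackage{bm,amssymb,amsmath,enumerate}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\lec}{\lesssim}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\div}{\mathop{\rm div}\nolimits}

\begin{document}
\title[The velocity gradient at regular boundary points]{Endpoint pressure estimate and continuity of the gradient at regular boundary points for Navier--Stokes equations with no-slip boundary condition}
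\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bounded solution of the Navier--Stokes equations can have an unbounded gradient at a no-slip wall if it is driven from a distance by a flux, a force or a pressure drop. We prove that this never happens for finite energy weak solutions of the unforced problem in the half space or in a smooth bounded or exterior domain: wherever the velocity is locally bounded, its gradient is continuous up to the boundary, whatever singularities the solution has elsewhere. This settles a question raised by Barker and Prange, and raises the conclusion of boundary partial regularity from H\"older continuity to $C^1$ in space. The main step is that the pressure belongs to the Lorentz space $L^{2,1}$ in time, while the estimates of Sohr and von Wahl give $L^s$ for $s<2$. Under a Type I bound the gradient is H\"older continuous. An example for the Stokes system shows that the energy bound on the convection term gives no modulus of continuity in general.
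\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge3$, be the half space $\R^n_+$, or a bounded or exterior domain with $C^\infty$ boundary, and let $0<T<\infty$. We study the Navier--Stokes equations in $\Omega\times(0,T)$,
\begin{equation}\label{NS}
\pd_t\bm u-\Delta\bm u+\bm u\cdot\nabla\bm u+\nabla p=0,\qquad \div\bm u=0,
\end{equation}
under the no-slip boundary condition
\begin{equation}\label{BC}
\bm u=0\quad\text{on }\pd\Omega\times(0,T).
\end{equation}
The energy class is $\cE=L^\infty(0,T;L^2_\sigma(\Omega))\cap L^2(0,T;H^1_0(\Omega))$, with
\[
\|\bm u\|_{\cE}^2=\operatorname*{ess\,sup}_{0<t<T}\int_\Omega|\bm u|^2\dd x+\int_0^T\!\!\int_\Omega|\nabla\bm u|^2\dd x\dd t .
\]
A \emph{weak solution} is a field $\bm u\in\cE$ that satisfies \eqref{NS} in the sense of distributions for some $p$. Every Leray--Hopf solution is one, but we shall not need any energy inequality. For $z_0=(x_0,t_0)\in\overline\Omega\times(0,T]$ put
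\[
Q_R(z_0)=\big(\Omega\cap B_R(x_0)\big)\times(t_0-R^2,t_0).
\]
The point $z_0$ is \emph{regular} if $\bm u$ is bounded in some $Q_R(z_0)$.

How smooth is $\bm u$ near a regular point? If $x_0\in\Omega$, all spatial derivatives of $\bm u$ are bounded near $z_0$, by Serrin \cite{Serrin}. If $x_0\in\pd\Omega$, the known results give H\"older continuity of $\bm u$ itself. This is the conclusion of the boundary partial regularity theorems of Seregin \cite{Seregin02} and Seregin--Shilkin--Solonnikov \cite{SSS}, and of the local Serrin type criterion of Kang \cite{Kang04}.

No local argument can bound the gradient. Kang \cite{Kang05} found a Stokes flow in $\R^n_+$ which vanishes on the boundary near $x_0\in\pd\R^n_+$ and satisfies
\begin{equation}\label{bad}
\sup_{Q_1(z_0)}|\bm u|<\infty,\qquad \sup_{Q_{1/2}(z_0)}|\nabla\bm u|=\infty .
\end{equation}
Navier--Stokes flows with \eqref{bad} were then given by Seregin--\v Sver\'ak \cite{SS}, in the form of shear flows, and by Kang--Lai--Lai--Tsai \cite{KLLT}, with finite global energy. Chang--Kang obtained stronger singularities \cite{CK1}, and singularities caused by a distant force \cite{CK2}. Under Navier boundary condition the same effect appears in the second derivatives, as shown by Chen--Liang--Tsai \cite{CLT}.

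Each of these flows is driven from outside by a prescribed function that is rough in time. Problem \eqref{NS}--\eqref{BC} has no such input. However, a singularity of $\bm u$ in another part of $\overline\Omega$ might act as one, since the pressure carries its effect to $x_0$ instantly. This leaves the following question.
\begin{quote}
\emph{Can a weak solution of \eqref{NS}--\eqref{BC} have an unbounded gradient at a regular boundary point?}
\end{quote}
Barker--Prange \cite[Remark 2]{BP} raised this issue in $\R^3_+$ at a first blow-up time of Type I. They proved that boundedness of the vorticity, or uniform continuity of its direction, implies regularity. In view of \eqref{bad}, they left open whether the spatial derivatives are H\"older continuous at a regular boundary point, and whether the converse of their theorem holds there.

The answer depends on the integrability of the pressure in time. By Seregin \cite{Seregin09}, and Vialov--Shilkin \cite{VS} for curved boundaries, a pressure in $L^s_tL^q_x$ with $s>2$ leads to a H\"older continuous gradient. The estimates of Sohr--von Wahl \cite{SvW} and Giga--Sohr \cite{GS} give, for $\delta>0$,
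\begin{equation}\label{old}
p\in L^s\big(\delta,T;L^{n/(n-1)}_{\loc}(\overline\Omega)\big)\qquad\text{for all } s<2 .
\end{equation}
This yields every spatial H\"older exponent below $1$ for $\bm u$. To our knowledge the range $s<2$ has not been improved, even near interior regular points; see Skal\'ak--Ku\v cera \cite{SK}.

Our first result reaches the endpoint, in the Lorentz space $L^{2,1}\subsetneq L^2$. We write $(p)_U$ for the average of $p(\cdot,t)$ over $U$.

\begin{thm}[Endpoint pressure estimate]\label{thm1}
Let $\bm u$ be a weak solution of \eqref{NS}--\eqref{BC}. Let $0<\delta<T$, $1<q<\frac n{n-1}$, and let $U\subset\Omega$ be a bounded smooth domain \textup{(}$U=\Omega$ is allowed if $\Omega$ is bounded\textup{)}. Then
\begin{equation}\label{pressure}
\|p-(p)_U\|_{L^{2,1}(\delta,T;L^q(U))}\le C\big(\|\bm u\|_{\cE}+\|\bm u\|_{\cE}^2\big),
\end{equation}
where $C=C(\Omega,U,q,\delta,T)$.
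\end{thm}

This is exactly what is needed to answer the question in the negative.

\begin{thm}[Continuity of the gradient]\label{thm2}
Let $\bm u$ be a weak solution of \eqref{NS}--\eqref{BC}. Suppose that $\bm u\in L^\infty(Q_R(z_0))$, where $z_0=(x_0,t_0)\in\overline\Omega\times(0,T]$ and $R^2<t_0$. Let $0<\rho<R$.
\begin{enumerate}[\upshape (a)]
\item The gradient $\nabla\bm u$ is continuous on $\overline{Q_\rho(z_0)}$, and
\begin{equation}\label{second}
\pd_t\bm u,\ \nabla^2\bm u,\ \nabla p\in L^{2,1}_tL^q_x\big(Q_\rho(z_0)\big)\qquad\text{for all }q<\infty .
\end{equation}
The supremum of $|\nabla\bm u|$ over $Q_\rho(z_0)$ is bounded in terms of $\|\bm u\|_{\cE}$, $\|\bm u\|_{L^\infty(Q_R(z_0))}$ and $\Omega,T,z_0,R,\rho$.
\item If moreover $\|\bm u(t)\|_{L^\infty(\Omega)}\le M(T-t)^{-1/2}$ for $0<t<T$, then $\nabla\bm u$ is H\"older continuous on $\overline{Q_\rho(z_0)}$.
\end{enumerate}
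\end{thm}

\begin{rem}
(i) By (a), the vorticity is bounded near a regular boundary point, and its direction is uniformly continuous where its modulus exceeds a given positive number. Thus the converse of \cite[Theorem 1]{BP} holds on the boundary, and it does not need the Type I bound. Part (b) gives the H\"older continuity in the setting of \cite{BP}.

(ii) Let $n=3$ and let $\bm u$ be suitable up to the boundary. By \cite{CKN,Seregin02,SSS}, all points outside a set of zero one-dimensional parabolic Hausdorff measure are regular. At each of them, $\nabla\bm u$ is therefore continuous on some $\overline{Q_\rho(z_0)}$.

(iii) The bound \eqref{pressure} with $L^2$ in place of $L^{2,1}$ would not suffice. The shear flow of \cite{SS} with pressure $-g(t)x_1$ has normal derivative $\int_0^t(\pi(t-\tau))^{-1/2}g(\tau)\dd\tau$ at the wall, which is unbounded for some $g\in L^2$.

(iv) Near an interior regular point, $\Delta p=-\pd_iu_j\pd_ju_i$ has bounded spatial derivatives. Hence \eqref{pressure} puts all spatial derivatives of $\nabla p$ and $\pd_t\bm u$ in $L^{2,1}_tL^\infty_x$ there. In particular $\bm u$ is $\frac12$-H\"older continuous in time.
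\end{rem}

Our method comes from the blow-up construction of Chen--Liang--Tsai \cite[Section 5]{CLT}, which follows Chang--Kang \cite{CK1}. There the most singular part of a Stokes flow is isolated as a one-dimensional heat potential in the normal variable, multiplied by a tangential derivative of a harmonic function. Regularity in the normal variable then corresponds to regularity in time. We apply this reduction in the opposite direction, and at the source of the disturbance. The pressure is determined by $\bm u\otimes\bm u$ and by the wall shear tested against tangential gradients. Up to a better term, the tested wall shear is the one-dimensional heat potential of the momentum flux through surfaces parallel to the wall. Flux at distance $y$ from the wall produces a signal with $L^{2,1}$ norm of order $y^{-2}$, and this is the weight in Hardy's inequality.

The use of Hardy's inequality for the convection term near a wall is classical; see Kato \cite{Kato}. Bounds of a different kind, for space-time averages of the wall shear, are due to Vasseur--Yang \cite{VY}.

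We do not know whether Theorem \ref{thm2}(b) holds without the Type I bound. Our last result shows that this would require more than the energy bound on the distant part of the flow. For $\bm v\in\cE$, consider the Stokes system
\begin{equation}\label{lin}
\pd_t\bm w-\Delta\bm w+\nabla\Pi=-\bm v\cdot\nabla\bm v,\quad \div\bm w=0,\quad \bm w|_{\pd\Omega}=0,\quad \bm w|_{t=0}=0 .
\end{equation}
Write $x=(x',x_n)$ and $\cC=\{|x'|<1,\ 0<x_n<1\}$.

\begin{thm}[Sharpness for the Stokes system]\label{thm3}
Let $\Omega=\R^n_+$ and $T=1$, and let $\mu\ge0$ be a function with $\mu(t)\to0$ as $t\to0_+$. There is $\bm v\in\cE$, smooth for $t<1$ and equal to zero for $|x'|\le2$, such that the solution of \eqref{lin} has the following properties.
\begin{enumerate}[\upshape (a)]
\item $\Pi-(\Pi)_{\cC}\notin L^\lambda(0,1;L^1(\cC))$ for every $\lambda>2$.
\item There is no constant $C$ such that $|\nabla\bm w(x,t)-\nabla\bm w(x,t')|\le C\mu(|t-t'|)$ for all $x\in\cC$ and $0<t'<t<1$.
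\end{enumerate}
\end{thm}

Section \ref{S2} fixes the notation and collects the linear theory. Section \ref{S3} contains the formulas for the wall shear and the pressure. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}, respectively.

\section{Notations and preliminaries}\label{S2}

We write $f\lec g$ for $f\le Cg$, where $C$ may depend on the domains, the exponents, $T$ and fixed cutoff functions. The conjugate exponent of $r$ is $r'$. The Helmholtz projection is $\PP$, and $A=-\PP\Delta$ is the Stokes operator.

Let $d(x)=\operatorname{dist}(x,\pd\Omega)$ and $\nu=\nabla d$, so that $\nu$ is the \emph{inward} normal on $\pd\Omega$. Fix $y_0\in(0,1]$ such that $(\xi,y)\mapsto\xi+y\nu(\xi)$ is a diffeomorphism from $\pd\Omega\times[0,2y_0)$ onto $\{x\in\overline\Omega:d(x)<2y_0\}$. In the half space we take $y_0=1$. We regard functions on this collar as functions of $(\xi,y)$. Then $\pd_y=\nu\cdot\nabla$ and $\pd_y\nu=0$. The vector fields
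\[
D_j=\pd_j-\nu_j\pd_y,\qquad D=(D_1,\dots,D_n),
\]
are tangent to the level sets of $d$. For fixed $y$ they are therefore first order operators in $\xi$, with coefficients that are smooth uniformly in $y\in[0,y_0]$. Since $\sum_j\nu_jD_j=0$,
\begin{equation}\label{Lap}
\Delta=\pd_y^2+(\Delta d)\,\pd_y+\textstyle\sum_jD_j^2 .
\end{equation}
We fix $\eta\in C_c^\infty([0,y_0))$ with $0\le\eta\le1$ and $\eta=1$ near $0$.

For a function $g$ on an interval $I$, with decreasing rearrangement $g^*$, let
\[
\|g\|_{L^{2,1}(I)}=\int_0^\infty t^{-1/2}g^*(t)\dd t .
\]
This is a norm, and Minkowski's integral inequality holds for it. If $I$ is bounded and $\sigma>2$, then $L^\sigma(I)\subset L^{2,1}(I)\subset L^2(I)$. With $g$ extended by zero, the Hardy--Littlewood rearrangement inequality gives
\begin{equation}\label{HL}
\int_{t-\ep}^t(t-\tau)^{-1/2}|g(\tau)|\dd\tau\le\int_0^\ep\tau^{-1/2}g^*(\tau)\dd\tau .
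\end{equation}
If $X$ is a space of functions of time, $f\in X(L^q)$ means that $t\mapsto\|f(t)\|_{L^q}$ belongs to $X$.

The first four lemmas are known.

\begin{lem}[Maximal regularity \cite{GS,MS}]\label{lemMR}
Let $U$ be $\Omega$ or a bounded smooth domain, and $1<q<\infty$. Let $X$ be $L^s(0,T)$ with $1<s<\infty$, or $L^{2,1}(0,T)$. For $\bm f\in X(L^q(U))$, the problem
\[
\pd_t\bm w-\Delta\bm w+\nabla\Pi=\bm f,\quad \div\bm w=0,\quad\bm w|_{\pd U}=0,\quad\bm w|_{t=0}=0
\]
has a unique solution with $\pd_t\bm w\in X(L^q_\sigma)$ and $\bm w\in X(W^{2,q})$. It is given by $\bm w(t)=\int_0^te^{-(t-\tau)A}\PP\bm f(\tau)\dd\tau$, and
\[
\|\pd_t\bm w\|_{X(L^q)}+\|\bm w\|_{X(W^{2,q})}+\|\nabla\Pi\|_{X(L^q)}\lec\|\bm f\|_{X(L^q)} .
\]
\end{lem}
The case $X=L^{2,1}$ follows from the case $X=L^s$ by real interpolation.

Let now $\bm v\in\cE$ and
\begin{equation}\label{rs}
1<r<\frac n{n-1},\qquad \frac1s=\frac12+\frac n{2r'} .
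\end{equation}
The H\"older and Gagliardo--Nirenberg inequalities give
\begin{equation}\label{conv}
\|\bm v\otimes\bm v\|_{W^{1,r}}\lec\|\bm v\|_{L^2}^{1-n/r'}\|\bm v\|_{H^1}^{1+n/r'},
\end{equation}
and the right side is in $L^s(0,T)$. By the solution $(\bm w,\Pi)$ of \eqref{lin} we mean the one given by Lemma \ref{lemMR}. We normalize $\Pi$ to have mean zero if $\Omega$ is bounded, and to lie in $L^{nr/(n-r)}(\Omega)$ otherwise. Then
\begin{equation}\label{H}
H(t):=\|\bm w\|_{W^{2,r}}+\|\nabla\Pi\|_{L^r}+\|\bm v\otimes\bm v\|_{W^{1,r}}
\quad\text{satisfies}\quad \|H\|_{L^s(0,T)}\lec\|\bm v\|_{\cE}^2 .
\end{equation}

\begin{lem}[\cite{SvW,GS,Sohr}]\label{lemdec}
Let $\bm u$ be a weak solution of \eqref{NS}--\eqref{BC}, and let $(\bm w,\Pi)$ solve \eqref{lin} with $\bm v=\bm u$. Then $\bm u=\bm u^0+\bm w$ and $\nabla p=\nabla p^0+\nabla\Pi$, where $\bm u^0(t)=e^{-tA}\bm u(0)$ and $p^0$ is its pressure. For $\delta\le t\le T$,
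\[
\|\pd_t\bm u^0(t)\|_{L^2}+\|\bm u^0(t)\|_{H^2}+\|\nabla p^0(t)\|_{L^2}\le C(\Omega,\delta)\|\bm u\|_{\cE}.
\]
\end{lem}

\begin{lem}[Bogovskii operator \cite{GHH}]\label{lemB}
Let $U$ be a bounded smooth domain. There is a linear operator $\cB$, defined on functions $g\in\bigcup_{q>1}L^q(U)$ of mean zero, such that $\div\cB g=g$ and $\cB g|_{\pd U}=0$. For $1<q<\infty$, it is bounded from $L^q$ to $W^{1,q}$ and from $W^{1,q}_0$ to $W^{2,q}$, and
\begin{equation}\label{Bneg}
\|\cB g\|_{L^q(U)}\lec\sup\Big\{\int_Ug\psi\dd x:\ \psi\in C^\infty(\overline U),\ \|\psi\|_{W^{1,q'}(U)}\le1\Big\}.
\end{equation}
\end{lem}

\begin{lem}\label{lemAG}
Let $U$ be a bounded smooth domain, $n<q<\infty$, and $S(t)=e^{-tA}$ the Stokes semigroup in $U$. For $\bm a\in L^q_\sigma(U)$ and $0<t\le T$,
\begin{equation}\label{AG}
\|\nabla S(t)\bm a\|_{L^\infty}\lec t^{-\frac12}\|\bm a\|_{L^\infty},\qquad
\|\nabla S(t)\bm a\|_{L^\infty}\lec t^{-\frac12-\frac n{2q}}\|\bm a\|_{L^q}.
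\end{equation}
The Dirichlet heat semigroup in $U$ satisfies the same bounds for all $\bm a\in L^q(U)$.
\end{lem}
The first Stokes bound is the theorem of Abe--Giga \cite{AG}. The second follows from analyticity in $L^q_\sigma$ and the Gagliardo--Nirenberg inequality. The bounds for the heat semigroup are classical.

Finally, let $\Gamma(y,t)=(4\pi t)^{-1/2}e^{-y^2/4t}$. The Poisson kernel of the heat equation on the half line is
\[
K(y,t)=-2\pd_y\Gamma(y,t)=\frac{y}{\sqrt{4\pi}\,t^{3/2}}\,e^{-\frac{y^2}{4t}},\qquad y,t>0 .
\]
By scaling, for every $\alpha>0$,
\begin{equation}\label{K}
\sup_{y>0}y^\alpha K(y,t)+\int_0^\infty y^{\alpha-1}K(y,t)\dd y\lec t^{\frac\alpha2-1},\qquad
|\pd_yK(y,t)|\lec(y^2+t)^{-\frac32}.
\end{equation}

\begin{lem}\label{lem1D}
Let $1<r,s<\infty$ and $V\in W^{1,s}(0,T;L^r(\R_+))\cap L^s(0,T;W^{2,r}(\R_+))$, with $V(0,t)=0$ and $V(y,0)=0$. Put $f=\pd_tV-\pd_y^2V$. Then for a.e.\ $t$,
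\[
\pd_yV(0,t)=\int_0^t\!\!\int_0^\infty K(y,t-\tau)f(y,\tau)\dd y\dd\tau .
\]
\end{lem}
\begin{proof}
Extend $V$ and $f$ to odd functions of $y$. Then $V(t)=\int_0^t\Gamma(t-\tau)*f(\tau)\dd\tau$. The norm $\|\pd_y\Gamma(t)\|_{L^{r'}}=Ct^{-1+1/(2r')}$ is integrable at $t=0$. Hence, for a.e.\ $t$, the integral $\pd_yV(t)=\int_0^t\pd_y\Gamma(t-\tau)*f(\tau)\dd\tau$ converges in the space of bounded continuous functions. We evaluate it at $y=0$.
\end{proof}

\section{Derivation of the formulas for wall shear and pressure}\label{S3}

In this section $\bm v\in\cE$ and $(\bm w,\Pi)$ solves \eqref{lin}. Fix $n<m<\infty$ and put $\alpha=1-n/m$. Choose $r$ in \eqref{rs} so close to $1$ that
\begin{equation}\label{choice}
\frac n{r'}<\alpha,\qquad r_1'\ge m,\quad\text{where } r_1=\frac{(n-1)r}{n-r}>r .
\end{equation}
With $H$ from \eqref{H}, define
\[
J(t)=\int_0^t(t-\tau)^{\frac\alpha2-1}H(\tau)\dd\tau,\qquad \frac1{\sigma_0}=\frac1s-\frac\alpha2 .
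\]
By \eqref{rs} and \eqref{choice} we have $2<\sigma_0<\infty$, and the Hardy--Littlewood--Sobolev inequality gives
\begin{equation}\label{J}
\|J\|_{L^{\sigma_0}(0,T)}\lec\|\bm v\|_{\cE}^2 .
\end{equation}
So terms of size $J$ are better than $L^{2,1}$. The next lemma identifies the remaining part of the wall shear.

\begin{lem}\label{lemshear}
Let $\bm h$ be a vector field on $\pd\Omega$ with $\bm h\cdot\nu=0$ and $\|\bm h\|_{W^{1-1/m,m}(\pd\Omega)}\le1$. Put
\begin{equation}\label{F}
F(y,t)=\eta(y)\int_{\pd\Omega}\big((\bm v\cdot\nu)\bm v\big)(\xi,y,t)\cdot\bm h(\xi)\dd S_\xi .
\end{equation}
Then for a.e.\ $t\in(0,T)$,
\begin{equation}\label{shear}
\bigg|\int_{\pd\Omega}\pd_y\bm w(\xi,0,t)\cdot\bm h\dd S-\int_0^t\!\!\int_0^\infty\pd_yK(y,t-\tau)F(y,\tau)\dd y\dd\tau\bigg|\lec J(t),
\end{equation}
with a constant independent of $\bm h$ and $\bm v$.
\end{lem}

\begin{proof}
For $0<\ep\le1$, let $\bm h_\ep$ be the componentwise mollification of $\bm h$ at scale $\ep$ in local charts. Then
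\begin{equation}\label{moll}
\|\bm h\|_{L^\ell}\lec1,\qquad \|\bm h-\bm h_\ep\|_{L^\ell}+\ep\|\bm h_\ep\|_{W^{1,\ell}}\lec\ep^\alpha\qquad(m\le\ell\le\infty),
\end{equation}
with norms taken on $\pd\Omega$. For $\ell=m$ this holds because $1-1/m\ge\alpha$. For $\ell=\infty$ it holds because $W^{1-1/m,m}(\pd\Omega)\subset C^\alpha(\pd\Omega)$. The other cases follow by H\"older's inequality. By \eqref{choice} we may take $\ell=r'$ and $\ell=r_1'$.

By \eqref{Lap} and $\bm v\cdot\nabla\bm v=\sum_j\pd_j(v_j\bm v)$, equation \eqref{lin} in the collar reads
\begin{equation}\label{collar}
\pd_t\bm w-\pd_y^2\bm w+\pd_y\big((\bm v\cdot\nu)\bm v\big)+\nu\,\pd_y\Pi
=(\Delta d)\pd_y\bm w+\sum_jD_j(D_j\bm w-v_j\bm v)-D\Pi .
\end{equation}
Let $G$ be $\Pi$, or a component of $\bm w$, $\pd_y\bm w$, $D_j\bm w$ or $\bm v\otimes\bm v$. The trace inequality on the level sets of $d$ and H\"older's inequality in $y$ give
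\begin{equation}\label{G}
\sup_{0<y<y_0}\|G(\cdot,y,t)\|_{L^{r_1}(\pd\Omega)}+\int_0^{y_0}\|\nabla G(\cdot,y,t)\|_{L^r(\pd\Omega)}\dd y\lec H(t).
\end{equation}
To estimate a tangential derivative of $G$ at height $y$, we split $\bm h=(\bm h-\bm h_\ep)+\bm h_\ep$ with $\ep=y$, and integrate by parts in $\xi$ in the second term. By \eqref{moll} and \eqref{G},
\begin{equation}\label{DG}
\Big|\int_{\pd\Omega}(D_jG)(\xi,y,t)\,h_i(\xi)\dd S\Big|\lec y^\alpha\|\nabla G(\cdot,y,t)\|_{L^r(\pd\Omega)}+y^{\alpha-1}H(t).
\end{equation}

Now set
\[
V(y,t)=\eta(y)\int_{\pd\Omega}\bm w(\xi,y,t)\cdot\bm h(\xi)\dd S .
\]
Since $\bm h\in L^{r'}$, the function $V$ satisfies the assumptions of Lemma \ref{lem1D}, and $F\in L^s(0,T;W^{1,r}(\R_+))$. Multiply \eqref{collar} by $\eta(y)\bm h(\xi)$ and integrate in $\xi$. The term $\nu\,\pd_y\Pi$ drops out because $\bm h$ is tangential. We obtain
\[
\pd_tV-\pd_y^2V=-\pd_yF+\cR ,
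\]
where $\cR$ collects the right side of \eqref{collar} and the terms containing $\eta'$ or $\eta''$. The latter terms, and the one with $\Delta d$, are $O(H(t))$ by \eqref{G} and $\|\bm h\|_{L^{r_1'}}\lec1$. The others are covered by \eqref{DG}. Hence $\cR$ vanishes for $y\ge y_0$, and
\[
|\cR(y,t)|\lec y^\alpha a(y,t)+y^{\alpha-1}H(t),\qquad a\ge0,\quad\int_0^{y_0}a(y,t)\dd y\lec H(t).
\]
By \eqref{K},
\[
\int_0^\infty K(y,t-\tau)|\cR(y,\tau)|\dd y\lec(t-\tau)^{\frac\alpha2-1}H(\tau).
\]
Also $-\int_0^\infty K\,\pd_yF\dd y=\int_0^\infty\pd_yK\,F\dd y$, as $K=0$ at $y=0$. Lemma \ref{lem1D} now gives \eqref{shear}.
\end{proof}

The second formula is the weak form of the Neumann problem for the pressure.

\begin{lem}\label{lemp}
Suppose that $\nabla\varphi\in H^k(\Omega)$ for all $k$, and that $\nu\cdot\nabla\varphi=0$ on $\pd\Omega$. Then for a.e.\ $t$,
\begin{equation}\label{pformula}
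\int_\Omega\Pi\,\Delta\varphi\dd x=\int_{\pd\Omega}\pd_y\bm w\cdot\nabla\varphi\dd S-\int_\Omega\bm v\otimes\bm v:\nabla^2\varphi\dd x ,
\end{equation}
provided that $\Delta\varphi$ has bounded support.
\end{lem}
\begin{proof}
We multiply \eqref{lin} by $\nabla\varphi\in W^{1,r'}(\Omega)$ and integrate. The term $\pd_t\bm w\in L^r_\sigma$ gives zero, and $-\bm v\cdot\nabla\bm v$ gives $\int\bm v\otimes\bm v:\nabla^2\varphi$. The pressure gives $-\int\Pi\Delta\varphi$. In an unbounded domain this is justified by a cutoff at $|x|\sim L$, whose error is at most $C\|\Pi\|_{L^{nr/(n-r)}(|x|>L)}\|\nabla\varphi\|_{L^{r'}}\to0$.

For the viscous term write $\Delta w_i=\sum_j\pd_j(\pd_jw_i-\pd_iw_j)$. The matrix in parentheses is antisymmetric and $\nabla^2\varphi$ is symmetric, so
\[
\int_\Omega\Delta\bm w\cdot\nabla\varphi\dd x=-\sum_{i,j}\int_{\pd\Omega}\nu_j(\pd_jw_i-\pd_iw_j)\pd_i\varphi\dd S=-\int_{\pd\Omega}\pd_y\bm w\cdot\nabla\varphi\dd S .
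\]
In the last step we used $\pd_i\bm w=\nu_i\pd_y\bm w$ on $\pd\Omega$, which implies $\sum_j\nu_j\pd_iw_j=\nu_i\div\bm w=0$ there. Adding the terms gives \eqref{pformula}.
\end{proof}

\section{Estimate of the pressure}\label{S4}

The heat potential in \eqref{shear} is controlled by
\[
N(t)=\int_0^t\!\!\int_0^{y_0}\frac{e(y,\tau)}{(y^2+t-\tau)^{3/2}}\dd y\dd\tau,\qquad e(y,\tau)=\int_{\pd\Omega}|\bm v(\xi,y,\tau)|^2\dd S .
\]

\begin{lem}\label{lemN}
For $\bm v\in\cE$ we have $\|N\|_{L^{2,1}(0,T)}\lec\int_0^T\|\nabla\bm v\|_{L^2}^2\dd t$.
\end{lem}
\begin{proof}
The function $t\mapsto(y^2+t)^{-3/2}$ is decreasing, so its norm in $L^{2,1}(0,\infty)$ is
\[
\int_0^\infty t^{-1/2}(y^2+t)^{-3/2}\dd t=2y^{-2}.
\]
We use Minkowski's inequality, and then Hardy's inequality on each normal segment, where $\bm v=0$ at $y=0$:
\[
\|N\|_{L^{2,1}}\le2\int_0^T\!\!\int_0^{y_0}\frac{e(y,\tau)}{y^2}\dd y\dd\tau
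\le8\int_0^T\!\!\int_{\pd\Omega}\int_0^{y_0}|\pd_y\bm v|^2\dd y\dd S\dd\tau .
\]
The measure ${\rm d}y\dd S$ is comparable to ${\rm d}x$ for $y\le y_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We apply Section \ref{S3} with $\bm v=\bm u$ and $m=q'>n$. Let $g\in C_c^\infty(U)$ have mean zero and $\|g\|_{L^m}\le1$. By the Poincar\'e inequality in $U$, the Neumann problem
\[
\Delta\varphi=g\ \text{ in }\Omega,\qquad\nu\cdot\nabla\varphi=0\ \text{ on }\pd\Omega
\]
has a variational solution with $\|\nabla\varphi\|_{L^2(\Omega)}\lec1$. We sum the local elliptic estimates over a covering by balls of fixed size, using $m\ge2$. This shows that $\nabla\varphi\in H^k(\Omega)$ for all $k$, and that
\[
\|\nabla\varphi\|_{W^{1,m}(\Omega)}\lec\|g\|_{L^m}+\|\nabla\varphi\|_{L^2}\lec1 .
\]
Thus $\bm h=\nabla\varphi|_{\pd\Omega}$ is tangential and has bounded norm in $W^{1-1/m,m}(\pd\Omega)\subset L^\infty$. In particular $|F|\lec e$. Lemmas \ref{lemshear} and \ref{lemp}, with \eqref{K}, give for a.e.\ $t$
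\[
\Big|\int_U\Pi g\dd x\Big|\lec N(t)+J(t)+\|\bm u(t)\|_{L^{2q}}^2 .
\]
Let $g$ run through a countable dense subset of the mean zero functions in the unit ball of $L^m(U)$. We get, for a.e.\ $t$,
\begin{equation}\label{ptw}
\|\Pi-(\Pi)_U\|_{L^q(U)}\lec N(t)+J(t)+\|\bm u(t)\|_{L^{2q}}^2 .
\end{equation}
The last term is at most $C\|\bm u\|_{L^2}^{2-n/m}\|\nabla\bm u\|_{L^2}^{n/m}$. It therefore lies in $L^{2m/n}(0,T)$, and $2m/n>2$. By Lemma \ref{lemN} and \eqref{J}, the right side of \eqref{ptw} has $L^{2,1}(0,T)$ norm at most $C\|\bm u\|_{\cE}^2$.

Finally, Lemma \ref{lemdec} and the Poincar\'e inequality give $\|p^0-(p^0)_U\|_{L^q(U)}\le C\|\bm u\|_{\cE}$ for $t\ge\delta$. This proves \eqref{pressure}.
\end{proof}

\section{Continuity of the gradient near the boundary}\label{S5}

Throughout this section $\bm u$, $z_0$ and $R$ are as in Theorem \ref{thm2}. Constants may now depend on all the quantities listed in part (a). We write
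\[
\Omega_\rho=\Omega\cap B_\rho(x_0),\quad\Sigma_\rho=\pd\Omega\cap B_\rho(x_0),\quad I_\rho=(t_0-\rho^2,t_0),\quad Q_\rho=\Omega_\rho\times I_\rho ,
\]
and say that a property holds \emph{locally} if it holds for every radius $\rho<R$. Fix a bounded smooth domain $U$ with $\Omega_R\subset U\subset\Omega$, and normalize $(p)_U=0$. The pair $r=s=s_0:=\frac{n+2}{n+1}$ satisfies \eqref{rs}. Hence, by Lemmas \ref{lemMR} and \ref{lemdec},
\begin{equation}\label{start}
\pd_t\bm u\in L^{s_0}(U\times I_R),\quad \bm u\in L^{s_0}(I_R;W^{2,s_0}(U)),\quad p\in L^{s_0}(I_R;W^{1,s_0}(U)).
\end{equation}

For Lebesgue spaces, estimates like the following one are in \cite{Seregin09,FS,VS}. We need the Lorentz case, and also the localized equation that appears in the proof.

\begin{lem}\label{lemloc}
Let $1<q<\infty$, and let $X$ be $L^s$ with $1<s<\infty$, or $L^{2,1}$. Suppose that for every $\rho<R$ the function
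\[
\Lambda_\rho(t)=1+\|p\|_{L^q(\Omega_\rho)}+\|\nabla\bm u\|_{L^q(\Omega_\rho)}+\|\pd_y\bm u\|_{L^q(\Sigma_\rho)}
\]
belongs to $X(I_\rho)$. Then $\pd_t\bm u,\nabla^2\bm u,\nabla p\in X(L^q)$ locally.
\end{lem}

\begin{proof}
Let $\rho<\rho'<R$. Take $\chi_0\in C_c^\infty(B_{\rho'}(x_0))$ equal to $1$ near $\overline{B_\rho(x_0)}$, and put
\[
\chi_1(x)=\chi_0(x)+\eta\big(d(x)/\ep\big)\big(\chi_0(\xi(x))-\chi_0(x)\big),
\]
where $\xi(x)$ is the nearest boundary point. For small $\ep$, this function equals $1$ on $\Omega_\rho$, has compact support in $\overline\Omega\cap B_{\rho'}(x_0)$, and satisfies $\nu\cdot\nabla\chi_1=0$ on $\pd\Omega$. Let $\chi(x,t)=\chi_1(x)\chi_2(t)$, where $\chi_2$ is smooth, equals $1$ on $I_\rho$ and vanishes for $t\le t_0-\rho'^2$.

The function $g=\nabla\chi\cdot\bm u=\div(\chi\bm u)$ has mean zero in $U$ and vanishes on $\pd U$. Put
\[
\bm b=\cB g,\qquad \bm z=\chi\bm u-\bm b .
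\]
Then $\bm z$ is divergence free, has zero initial and boundary values in $U\times I_{\rho'}$, and satisfies
\begin{equation}\label{z}
\pd_t\bm z-\Delta\bm z+\nabla(\chi p)=\bm f_1+\bm f_2,
\end{equation}
where
\begin{equation}\label{f12}
\begin{split}
\bm f_1&=p\nabla\chi-\pd_t\bm b,\\
\bm f_2&=(\pd_t\chi-\Delta\chi)\bm u-2\nabla\chi\cdot\nabla\bm u-\chi\,\bm u\cdot\nabla\bm u+\Delta\bm b .
\end{split}
\end{equation}
Since $\bm u$ is bounded, Lemma \ref{lemB} gives
\begin{equation}\label{f2}
\|\bm b\|_{W^{2,q}(U)}+\|\bm f_2\|_{L^q(U)}\lec1+\|\nabla\bm u\|_{L^q(\Omega_{\rho'})}.
\end{equation}

By \eqref{start}, $\pd_t\bm b=\cB\pd_tg$. For $\psi\in C^\infty(\overline U)$, equation \eqref{NS} and integration by parts give
\begin{align*}
\int_U\psi\,\pd_tg\dd x={}&\int_U\psi\big(\nabla\pd_t\chi\cdot\bm u-\nabla\chi\cdot(\bm u\cdot\nabla\bm u)\big)\dd x-\int_U\nabla\bm u:\nabla(\psi\nabla\chi)\dd x\\
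&+\int_Up\,\div(\psi\nabla\chi)\dd x-\int_{\Sigma_{\rho'}}\psi\,\nabla\chi\cdot\pd_y\bm u\dd S .
\end{align*}
The pressure leaves no boundary term because $\nu\cdot\nabla\chi=0$. By the trace inequality, the right side is at most $C\Lambda_{\rho'}(t)\|\psi\|_{W^{1,q'}(U)}$. So \eqref{Bneg} gives $\|\pd_t\bm b\|_{L^q(U)}\lec\Lambda_{\rho'}(t)$.

Thus $\bm f_1+\bm f_2\in X(L^q(U))$. By \eqref{start} and uniqueness with exponents close to $1$, $\bm z$ is the solution given by Lemma \ref{lemMR}. Hence $\pd_t\bm z,\nabla^2\bm z,\nabla(\chi p)\in X(L^q(U))$. The claim follows because $\bm u=\bm z+\bm b$ and $\chi=1$ in $Q_\rho$.
\end{proof}

In what follows, embedding theorems are applied in $U$ after multiplication by a cutoff function. This costs only a decrease of the radius.

\begin{lem}\label{lemsub}
There is $\sigma>2$ such that $\nabla\bm u\in L^\sigma(I_\rho;C(\overline{\Omega_\rho}))$ for every $\rho<R$.
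\end{lem}
\begin{proof}
We claim that $p,\nabla\bm u\in L^{s_0}(W^{1,q})$ locally for all $q<\infty$. For $q=s_0$ this is \eqref{start}. Suppose that it holds for some $q$. By the Sobolev and trace inequalities, Lemma \ref{lemloc} applies with $X=L^{s_0}$ and with the exponent $\tilde q=\frac{(n-1)q}{n-q}$ if $q<n$, or any finite $\tilde q$ if $q\ge n$. So the claim holds for $\tilde q$. For $q<n$ we have $\tilde q-1\ge\frac n{n-1}(q-1)$, and finitely many steps prove the claim.

For $q>n$, the Gagliardo--Nirenberg inequality gives
\[
\|\nabla(\chi\bm u)\|_{C(\overline U)}\lec\|\chi\bm u\|_{L^\infty(U)}^{1-\theta}\|\chi\bm u\|_{W^{2,q}(U)}^\theta,\qquad\theta=\frac1{2-n/q}.
\]
We can therefore take $\sigma=s_0(2-n/q)$. Since $s_0>1$, this exceeds $2$ for large $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}\textup{(a)}]
By Lemma \ref{lemsub}, the two velocity terms in $\Lambda_\rho$ belong to $L^\sigma\subset L^{2,1}$ for every $q$. By Theorem \ref{thm1}, the pressure term belongs to $L^{2,1}$ for $q=s_0$. Lemma \ref{lemloc} with $X=L^{2,1}$ gives $p\in L^{2,1}(W^{1,s_0})$ locally. Alternating the Sobolev inequality with Lemma \ref{lemloc}, we obtain for every $q<\infty$
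\begin{equation}\label{allq}
p\in L^{2,1}(W^{1,q}),\qquad\pd_t\bm u,\ \nabla^2\bm u\in L^{2,1}(L^q)\qquad\text{locally}.
\end{equation}
This proves \eqref{second}.

Fix $q>n$ so large that $\kappa:=\frac12-\frac1\sigma-\frac n{2q}>0$, and return to \eqref{z}--\eqref{f12}. By \eqref{allq} we have $\pd_tg\in L^{2,1}(L^q(U))$, so $\pd_t\bm b\in L^{2,1}(W^{1,q}(U))$. Together with \eqref{f2} and Lemma \ref{lemsub}, this gives
\begin{equation}\label{groups}
\bm f_1,\ \pd_t\bm b\in L^{2,1}(W^{1,q}(U)),\qquad \bm f_2,\ \Delta\bm b\in L^\sigma(L^q(U)).
\end{equation}
By the $W^{2,q}$ estimate for the Neumann problem, $\PP$ is bounded on $W^{1,q}(U)\subset L^\infty(U)$. Hence $a(t)=\|\PP\bm f_1(t)\|_{L^\infty(U)}$ belongs to $L^{2,1}$.

Extend $\bm z$, $\bm f_1$, $\bm f_2$ by zero to earlier times. For $0<\ep\le R^2$ put $\bm z_\ep(t)=S(\ep)\bm z(t-\ep)$. Since $\bm z$ is continuous in time with values in $L^q_\sigma$, the function $\bm z_\ep$ is continuous with values in $W^{2,q}(U)\subset C^1(\overline U)$. Moreover,
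\[
\bm z(t)-\bm z_\ep(t)=\int_{t-\ep}^tS(t-\tau)\PP(\bm f_1+\bm f_2)(\tau)\dd\tau .
\]
By \eqref{AG}, \eqref{HL} and H\"older's inequality, for all $t\le t_0$,
\begin{equation}\label{unif}
\|\nabla\bm z(t)-\nabla\bm z_\ep(t)\|_{L^\infty(U)}\lec\int_0^\ep\tau^{-1/2}a^*(\tau)\dd\tau+\ep^\kappa\|\bm f_2\|_{L^\sigma(L^q)} .
\end{equation}
The right side tends to $0$ with $\ep$, because $a\in L^{2,1}$. So $\nabla\bm z$ is a uniform limit of continuous functions on $\overline U\times\overline{I_{\rho'}}$. For $\ep=R^2$ we have $\bm z_\ep=0$, and \eqref{unif} bounds $\nabla\bm z$.

The field $\bm b$ solves the heat equation in $U$ with zero initial and boundary values and with right side $\pd_t\bm b-\Delta\bm b$. By \eqref{groups}, the same argument with the heat semigroup shows that $\nabla\bm b$ is continuous and bounded. Since $\bm u=\bm z+\bm b$ in $Q_\rho$, the gradient of $\bm u$ is continuous on $\overline{Q_\rho}$. Each of the finitely many steps above is an estimate in terms of the previous ones, which gives the stated dependence of the bound.
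\end{proof}

For part (b) we show that the Type I bound improves the time integrability of the dissipation. In $\R^3$, and under a bound in $L^\infty_tL^{3,\infty}_x$, a higher integrability result was proved by Barker \cite{Barker}.

\begin{lem}\label{lemI}
Under the assumption of Theorem \ref{thm2}\textup{(b)}, there is $\sigma_1>2$ such that $\nabla\bm u\in L^{\sigma_1}(\delta,T;L^2(\Omega))$ for every $\delta>0$.
\end{lem}
\begin{proof}
Here $\|\cdot\|$ is the norm of $L^2(\Omega)$. For $T'<T$ we have $\bm u\cdot\nabla\bm u\in L^2(\Omega\times(0,T'))$. By the $L^2$ theory of the Stokes system, $\pd_t\bm u,A\bm u\in L^2_{\loc}((0,T);L^2)$ and $\bm u\in C((0,T);H^1_0)$. This justifies the computations below.

Fix $t_1\in(0,T)$, and put $\ell=T-t_1$, $\bm a=\bm u(t_1)$ and $\bm z=\bm u-\bm a$. Then $\|\bm a\|_{L^\infty}\le M\ell^{-1/2}$. We test \eqref{NS} with $\bm z$ and use
\[
\int_\Omega(\bm u\cdot\nabla\bm u)\cdot\bm z\dd x=\int_\Omega(\bm a\cdot\nabla\bm a)\cdot\bm z\dd x-\int_\Omega(\bm z\cdot\nabla\bm z)\cdot\bm a\dd x .
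\]
By Young's inequality,
\[
\frac{\rm d}{{\rm d}t}\|\bm z\|^2+\|\nabla\bm z\|^2\le3\|\nabla\bm a\|^2+\frac{3M^2}{\ell}\|\bm z\|^2\qquad(t_1<t<T).
\]
As $\bm z(t_1)=0$, Gronwall's inequality gives $\int_{t_1}^T\|\nabla\bm z\|^2\dd t\le3e^{3M^2}\ell\|\nabla\bm a\|^2$. Put $Y(t)=\int_t^T\|\nabla\bm u\|^2\dd\tau$ and $\gamma=\frac18e^{-3M^2}$. Then
\[
\gamma Y(t_1)\le(T-t_1)\|\nabla\bm u(t_1)\|^2=-(T-t_1)Y'(t_1).
\]
Since $t_1$ is arbitrary, $Y(t)\le Y(0)(1-t/T)^\gamma$.

Testing \eqref{NS} with $A\bm u$ gives $\frac{\rm d}{{\rm d}t}\|\nabla\bm u\|^2\le\frac{M^2}{2(T-t)}\|\nabla\bm u\|^2$. Let $t>T/2$. It follows that $\|\nabla\bm u(t)\|^2\le2^{M^2/2}\|\nabla\bm u(\tau)\|^2$ for $2t-T<\tau<t$. Averaging in $\tau$, we find
\[
\|\nabla\bm u(t)\|^2\le2^{M^2/2}\,\frac{Y(2t-T)}{T-t}\le C(T-t)^{\gamma-1}.
\]
Any $\sigma_1\in(2,\frac2{1-\gamma})$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}\textup{(b)}]
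Fix $0<\delta<t_0-R^2$. Choose $r$ in \eqref{rs} so close to $1$ that $\sigma_2=\sigma_1/(1+n/r')>2$. By \eqref{conv} and Lemma \ref{lemI}, $\bm u\cdot\nabla\bm u\in L^{\sigma_2}(\delta,T;L^r)$. Lemmas \ref{lemMR} and \ref{lemdec}, with initial time $\delta$, give $p\in L^{\sigma_2}(I_R;L^r(U))$.

Decrease the exponent $\sigma>2$ of Lemma \ref{lemsub} so that $\sigma\le\sigma_2$. The iteration that led to \eqref{allq}, now with $X=L^\sigma$, gives $\pd_t\bm u,\nabla^2\bm u\in L^\sigma(L^q)$ locally for all $q<\infty$. For $2/\sigma+n/q<1$, the parabolic Sobolev embedding shows that $\nabla\bm u$ is H\"older continuous on $\overline{Q_\rho}$.
\end{proof}

\section{Oscillating layer example}\label{S6}

We now prove Theorem \ref{thm3}. Here $\Omega=\R^n_+$, $T=1$ and $y=x_n$, and $B'_\rho(x')$ denotes a ball in $\R^{n-1}$. We use Section \ref{S3} with $m=2n$. The field $\bm v$ will be a sequence of short bursts in thin layers along a distant part of the wall.

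Fix $\psi\in C_c^\infty(B'_1(0))$ with $\psi\ge0$ and $\psi\not\equiv0$. For a solution of \eqref{lin}, put
\[
k(t)=\int_{\R^{n-1}}\pd_nw_1(x',0,t)\,\psi\dd x',\qquad \Theta(y,t)=\int_{\R^{n-1}}\Pi(x',y,t)\,\pd_1\psi\dd x',
\]
and $\Theta_0(t)=\Theta(0,t)$. With $E$ the fundamental solution of $-\Delta$ in $\R^n$, let
\[
\varphi(x)=-2\int_{\R^{n-1}}E(x'-\xi',x_n)\,\pd_1\psi(\xi')\dd\xi'-x_n\eta(x_n)\,\pd_1\psi(x').
\]
Since $-2\pd_nE$ is the harmonic Poisson kernel, $\pd_n\varphi=0$ on the boundary. Moreover $\nabla\varphi\in H^j(\R^n_+)$ for all $j$, and $\Delta\varphi=-\Delta(x_n\eta\,\pd_1\psi)$ is supported in $\overline\cC$ and has mean zero. Put $\bm h=\nabla\varphi|_{x_n=0}$. We have $\pd_1^2E(x)>0$ when $nx_1^2>|x|^2$, and therefore
\begin{equation}\label{hsign}
h_1(x')=-2\int_{\R^{n-1}}\pd_1^2E(x'-\xi',0)\,\psi(\xi')\dd\xi'<0\qquad\text{for }x'\in B'_1(10e_1).
\end{equation}
Finally, let $\cI g(t)=\int_0^t(\pi(t-\tau))^{-1/2}g(\tau)\dd\tau$.

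\begin{lem}\label{lemfar}
Let $\bm v\in C_c^\infty(\R^n_+\times(0,1))$ be divergence free and vanish for $|x'|\le2$, and let $F$ be given by \eqref{F}. Then both $k(t)$ and $\cI\Theta_0(t)$ are equal to
\[
-\int_0^t\!\!\int_0^\infty K(y,t-\tau)F(y,\tau)\dd y\dd\tau+O\big(t^{\kappa_0}\|\bm v\|_{\cE}^2\big),
\]
where $\kappa_0=\min\{1-\frac1s,\frac12-\frac1{\sigma_0}\}>0$.
\end{lem}

\begin{proof}
The solution $(\bm w,\Pi)$ is smooth up to the boundary, and $\Pi$ is harmonic for $|x'|<2$. The function $V(y,t)=\int w_1(x',y,t)\psi\dd x'$ satisfies
\[
\pd_tV-\pd_y^2V=\Theta+\int_{\R^{n-1}}w_1\,\Delta_{x'}\psi\dd x' .
\]
In the half space, the trace bound in \eqref{G} holds for all $y>0$. Applied to $\pd_y\bm w$, it shows that the last integral is $O(yH(t))$. Applied to $\Pi$, it shows that $\Theta$ and $\pd_y^2\Theta=-\int\Pi\,\Delta_{x'}\pd_1\psi\dd x'$ are $O(H(t))$. Hence so is $\pd_y\Theta$, and
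\[
\pd_tV-\pd_y^2V=\Theta_0(t)+O(yH(t)).
\]
We have $\int_0^\infty K\dd y=(\pi t)^{-1/2}$ and $\int_0^\infty yK\dd y=1$. By Lemma \ref{lem1D} and \eqref{H},
\begin{equation}\label{kI}
|k(t)-\cI\Theta_0(t)|\lec\int_0^tH\dd\tau\lec t^{1-1/s}\|\bm v\|_{\cE}^2 .
\end{equation}

Green's formula for the harmonic function $\Pi$ and the function $x_n\eta\,\pd_1\psi$ gives
\begin{equation}\label{Theta0}
\Theta_0(t)=\int_{\cC}\Pi\,\Delta\varphi\dd x .
\end{equation}
So Lemmas \ref{lemp} and \ref{lemshear} yield
\[
\Theta_0(t)=\int_0^t\!\!\int_0^\infty\pd_yK(y,t-\tau)F(y,\tau)\dd y\dd\tau+O\big(J(t)+\|\bm v\|_{\cE}^2\big).
\]
We apply $\cI$. By \eqref{J} and H\"older's inequality, the error becomes $O(t^{1/2-1/\sigma_0}\|\bm v\|_{\cE}^2)$. The Laplace transforms of $K(y,\cdot)$ and $(\pi t)^{-1/2}$ are $e^{-y\sqrt\zeta}$ and $\zeta^{-1/2}$, so $\cI\,\pd_yK(y,\cdot)=-K(y,\cdot)$ for $y>0$. This proves the formula for $\cI\Theta_0$, and \eqref{kI} gives it for $k$.
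\end{proof}

We next construct one burst. Fix nonzero real functions $\phi\in C_c^\infty(B'_1(10e_1))$ and $\beta\in C_c^\infty(0,1)$. For small $\ep>0$ put
\[
\Psi^\ep=\ep^{1/2}\beta\Big(\frac t{\ep^2}\Big)\beta\Big(\frac{x_n}\ep\Big)\phi(x')\sin\frac{x_1+x_n}\ep,\qquad
\bm v^\ep=(\pd_n\Psi^\ep,0,\dots,0,-\pd_1\Psi^\ep).
\]
We mark the quantities associated with $\bm v^\ep$ by a superscript $\ep$.

\begin{lem}\label{lemburst}
We have $\|\bm v^\ep\|_{\cE}\lec1$. There is $c>0$ such that for all small $\ep$,
\begin{equation}\label{burst}
|k^\ep(\ep^2)|\ge c,\qquad \|\Theta_0^\ep\|_{L^\lambda(0,\ep^2)}\ge c_\lambda\,\ep^{2/\lambda-1}\quad(2<\lambda<\infty),
\end{equation}
where $c_\lambda>0$ does not depend on $\ep$.
\end{lem}
\begin{proof}
The field $\bm v^\ep$ is divergence free, with $|\bm v^\ep|\lec\ep^{-1/2}$ and $|\nabla\bm v^\ep|\lec\ep^{-3/2}$. It is supported in a set of volume $O(\ep)$ during a time $\ep^2$. This gives the energy bound.

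Write $\vartheta=(x_1+y)/\ep$. Then
\begin{align*}
v_1^\ep&=\ep^{-1/2}\beta(t/\ep^2)\,\phi\,\big(\beta(y/\ep)\cos\vartheta+\beta'(y/\ep)\sin\vartheta\big),\\
v_n^\ep&=-\ep^{-1/2}\beta(t/\ep^2)\,\phi\,\beta(y/\ep)\cos\vartheta+O(\ep^{1/2}).
\end{align*}
For small $\ep$ we have $\eta=1$ on $(0,\ep)$, so $F^\ep=\int v_n^\ep v_1^\ep h_1\dd x'$. We integrate by parts in $x_1$ in the terms containing $\cos2\vartheta$ or $\sin2\vartheta$, and obtain
\[
F^\ep(y,t)=\frac{c_0}\ep\,\beta(t/\ep^2)^2\beta(y/\ep)^2+O(1),\qquad c_0=-\frac12\int\phi^2h_1\dd x' .
\]
Here $c_0>0$ by \eqref{hsign}, and $F^\ep=0$ for $y>\ep$. Since $K(\ep y,\ep^2t)=\ep^{-2}K(y,t)$, Lemma \ref{lemfar} shows that $k^\ep(\ep^2)$ and $\cI\Theta_0^\ep(\ep^2)$ both converge to
\[
-c_0\int_0^1\!\!\int_0^1K(y,1-\tau)\beta(\tau)^2\beta(y)^2\dd y\dd\tau<0
\]
as $\ep\to0$. This gives the first inequality in \eqref{burst}. The second follows from $|\cI g(\ep^2)|\le C_\lambda\ep^{1-2/\lambda}\|g\|_{L^\lambda(0,\ep^2)}$.
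\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $t_j=1-2^{-j}$. For $\ep_j\le2^{-j}$ to be chosen, put
\[
\bm v(x,t)=\sum_{j\ge1}j^{-1}\bm v^{\ep_j}(x,t-t_j).
\]
The terms have disjoint supports in time. Hence $\bm v\in\cE$, and for $t<1$ the solution of \eqref{lin} is the locally finite sum $\bm w=\sum_jj^{-2}\bm w^{\ep_j}(x,t-t_j)$. On the interval $L_j=[t_j,t_j+\ep_j^2]$ only the first $j$ terms are nonzero.

We choose $\ep_j$ inductively. The first $j-1$ terms are smooth in time. So we can take $\ep_j$ so small that \eqref{burst} holds, that $\mu(\ep_j^2)\le j^{-3}$, and that on $L_j$ these terms contribute at most $c/(2j^2)$ to the oscillation of $k$ and at most $\ep_j^{-1/j}$ to $|\Theta_0|$.

For $2<\lambda<\infty$ and $j\ge\lambda/2$ we then have
\[
\|\Theta_0\|_{L^\lambda(L_j)}\ge c_\lambda j^{-2}\ep_j^{2/\lambda-1}-1\to\infty\qquad(j\to\infty).
\]
By \eqref{Theta0}, $|\Theta_0(t)|\lec\|\Pi-(\Pi)_{\cC}\|_{L^1(\cC)}$. This proves (a). Also, since $k^{\ep_j}(0)=0$,
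\[
|k(t_j+\ep_j^2)-k(t_j)|\ge\frac c{2j^2}.
\]
The inequality in (b) would bound the left side by $C\mu(\ep_j^2)\|\psi\|_{L^1}\lec j^{-3}$, which is impossible for large $j$. This proves (b).
\end{proof}

\end{document}
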